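\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{lemma}{Lemma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\var}{\operatorname{var}}

\title{Short proofs for factors of $g$-measures and the one-sided
long-range Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Johansson, \"Oberg and Pollicott proved that $1$-block factors of a
$g$-measure are $g$-measures under Berbee's condition, that this
condition is optimal up to a constant, and that the critical inverse
temperature of the long-range Ising model on the half-line is at most $8$
times that on the line. We give short and mutually independent proofs of
the three results. The factor theorem follows from one elementary
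induction, which replaces Berbee's Markov chain estimate. The
counterexample needs only a geometric series, and shows that Berbee's
condition is optimal with no loss of constant. The Ising comparison
follows from Griffiths' inequality by relabelling the sites, with
$2^\alpha\le4$ in place of $8$.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A $g$-measure, in Keane's terminology \cite{keane}, is the stationary law
of a chain whose transition probabilities depend continuously on an
infinite history. Let $A$ be a finite set and let $T$ be the left shift
on $X=A^{\ZZ_+}$. A \emph{$g$-function} is a continuous $g:X\to[0,1]$
with $\sum_{a\in A}g(ax)=1$ for every $x$. A \emph{$g$-measure} is a
$T$-invariant probability measure $\mu$ with
$\mu(x_0\mid x_1,x_2,\dots)=g(x)$ almost surely.

Merging some of the symbols defines a $1$-block map $\pi:X\to Y$. The
problem is to decide when $\mu\circ\pi^{-1}$ is again a $g$-measure, for
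some $g$-function on $Y$. Verbitskiy \cite{verb} showed that summable
variations suffice; see also Redig and Wang \cite{redig}. Johansson,
\"Oberg and Pollicott \cite{jop} relaxed this to Berbee's condition
\begin{equation}\label{berbee}
  \sum_{n=1}^\infty e^{-r_1-\dots-r_n}=\infty ,
\end{equation}
where $r_n=\var_n\log g$. They also gave a counterexample with
$r_n=O(1/n)$, built on a phase transition that they established for the
one-sided long-range Ising model. Piraino \cite{piraino} later treated
factors in the Bowen, Walters and H\"older classes by cone methods.

We reprove all the main results of \cite{jop}, under the same numbers.

In \textbf{Theorem 2} and \textbf{Corollary 3} we prove the factor
theorem. The proof in \cite{jop} quotes its main estimate from Berbee
\cite{berbee}. That estimate comes from a recursive inequality between
ratios of cylinder masses, which is then analysed through the absorption
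of a Markov chain. Hulse \cite[Section 3]{hulse} has a recent version in
which the limiting recursion is solved directly. We keep two ideas from
this method: functions are approximated from below on cylinders, and two
boundary conditions are compared in both directions at once. What we
change is the induction hypothesis, in which we prescribe the weights
$e^{-r_1-\dots-r_j}$ from the start. The summation by parts and the
analysis of the recursion then disappear, and the induction itself
delivers an explicit bound. The passage to factors through the fibres of
$\pi$ follows \cite{verb,jop}.

In \textbf{Theorem 4} we give a counterexample for every sequence $r_n$
that decreases to zero and violates \eqref{berbee}, for instance
$r_n=c/n$ with any $c>1$. The device of hiding two signs while leaving
two further symbols visible is taken from \cite{jop}. In place of their
Ising potential we hide a run-length potential of Hofbauer's type
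\cite{hof}, in the double form studied by Cioletti and Lopes \cite{cl}.

In \textbf{Theorem 1} we compare the critical inverse temperatures
$\beta_c^+$ and $\beta_c$ of the one-sided and two-sided Ising models
with interaction $|i-j|^{-\alpha}$, $1<\alpha\le2$. The bound
$\beta_c^+\le8\beta_c$ of \cite{jop} comes from folding the line by
$i\mapsto|i|$ and comparing random cluster measures with Bernoulli
percolation. We interleave the two halves of the line instead. This map
is a bijection, so monotonicity in the couplings is all that is needed,
and it gives $\beta_c^+\le2^\alpha\beta_c$. For $\alpha<2$, Berger,
Johansson and \"Oberg \cite{bjo} have proved the stronger statement
$\beta_c^+=\beta_c$ by a multiscale renormalisation. They leave equality
at $\alpha=2$ open, and we do not settle it.

The proofs of Theorems 2 and 4 use only basic measure theory and
martingale convergence. The proof of Theorem 1 uses two textbook facts
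about ferromagnets, which are stated in Section~\ref{ferro}.

\section{Gibbs measures and the Ising model}

\subsection{Symbolic spaces and potentials}

Let $X=\prod_{n\ge0}A_n$, where the $A_n$ are finite and nonempty. Write
$x_{(n)}=(x_n,x_{n+1},\dots)$, and let $X_{(n)}$ be the space of these
tails. For two sequences in the same space, $x\sim_k x'$ means that their
first $k$ entries agree, and
$\var_k f=\sup_{x\sim_k x'}|f(x)-f(x')|$. The cylinder of sequences
beginning with a word $w$ is $[w]$.

A sequence of \emph{one-point potentials} consists of continuous
functions $\phi_n:X_{(n)}\to\mathbb R$. Let $r_1,r_2,\dots$ be numbers
with $\var_k\phi_n\le r_k$ for all $n$, and put
\[
  u_0=1,\qquad u_j=e^{-r_1-\dots-r_j},\qquad U_k=u_0+\dots+u_{k-1}.
\]
We say that $(\phi_n)$ satisfies \emph{Berbee's condition} if
\eqref{berbee} holds for $r_k=\sup_n\var_k\phi_n$, that is, if
$U_k\to\infty$ for this choice.

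\subsection{Gibbs distributions}

For $\xi\in X_{(N)}$, let $\nu_N^\xi$ be the probability measure on
$A_0\times\dots\times A_{N-1}$ with weights proportional to
\[
  \exp\sum_{n<N}\phi_n(x_n\cdots x_{N-1}\xi).
\]
A probability measure $\mu$ on $X$ is a \emph{Gibbs measure} for
$(\phi_n)$ if, for each $N$, the conditional law of the first $N$ symbols
given $x_{(N)}=\xi$ is $\nu_N^\xi$. It then gives positive mass to every
cylinder.

The potentials are \emph{normalised} if $\sum_{a\in A_n}e^{\phi_n(az)}=1$
for all $n$ and all $z\in X_{(n+1)}$. In that case the Gibbs property is
equivalent to
\begin{equation}\label{norm}
  \mu(x_n\mid x_{(n+1)})=e^{\phi_n(x_{(n)})}\quad\text{a.s., for all }n.
\end{equation}
(Sum out $x_0,\dots,x_{n-1}$ for one direction, and multiply conditional
probabilities for the other.) In particular, a $g$-measure with $g>0$ is
a Gibbs measure for the normalised potentials $\phi_n=\log g$.

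\subsection{The long-range Ising model}

For $S=\ZZ$ or $S=\ZZ_+$, consider the Gibbs measures on $\{-1,1\}^S$
with formal weight
\[
  \exp\Bigl(\beta\sum_{i<j}\frac{\sigma_i\sigma_j}{|i-j|^\alpha}\Bigr),
  \qquad 1<\alpha\le2,\quad\beta\ge0 .
\]
Let $\nu_+$ and $\nu_-$ be the limits with plus and minus boundary
conditions. Write $\nu_-\preceq\nu_+$ for stochastic dominance. Strict
dominance $\nu_-\prec\nu_+$ means that there is a coupling
$(\sigma^-,\sigma^+)$ with $\sigma^-\le\sigma^+$ and
$\sigma^-\ne\sigma^+$ almost surely. It implies $\nu_-(f)<\nu_+(f)$ for
every bounded measurable strictly increasing $f$.

On $\ZZ$ there is a critical value $\beta_c=\beta_c(\alpha)$ separating
uniqueness from non-uniqueness. It is finite by the theorems of Dyson
\cite{dyson} and Fr\"ohlich and Spencer \cite{fs}.

\begin{theorem}\label{ising}
For $1<\alpha\le2$ there is a number $\beta_c^+=\beta_c^+(\alpha)$ such
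that the model on $\ZZ_+$ has a unique Gibbs measure for
$\beta<\beta_c^+$, and has $\nu_-\prec\nu_+$ for $\beta>\beta_c^+$. It
satisfies
\[
  \beta_c\le\beta_c^+\le2^\alpha\beta_c\le4\beta_c .
\]
\end{theorem}

The proof is in Section~\ref{onesided}.

\section{Berbee's condition and factors of $g$-measures}

\subsection{Dependence on the boundary condition}

\begin{lemma}
If $k\le N$ and the event $C$ depends only on the first $k$ symbols, then
\[
  |\nu_N^{\xi}(C)-\nu_N^{\xi'}(C)|\le\frac{2U_k}{U_{N+1}}
  \qquad\text{for all }\xi,\xi'\in X_{(N)}.
\]
\end{lemma}

\begin{proof}
Put $U=U_{N+1}$. For a continuous function $f$ on $X_{(n)}$ let
\[
  L_nf(z)=\sum_{a\in A_n}e^{\phi_n(az)}f(az),
  \qquad f_j(x)=\min_{x'\sim_j x}f(x').
\]
Thus $f_0$ is the constant $\min f$. Since $z\sim_{j-1}z'$ implies
$az\sim_j az'$, we have
\begin{equation}\label{step}
  (L_nf)_{j-1}\ge e^{-r_j}L_n(f_j)\qquad(f\ge0,\ j\ge1).
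\end{equation}
For $0\le n\le N$ define the positive functionals
\[
  \lambda_n(f)=(L_{N-1}\cdots L_nf)(\xi),\qquad
  \lambda'_n(f)=c\,(L_{N-1}\cdots L_nf)(\xi'),
\]
where the product is empty for $n=N$, and the constant $c>0$ is chosen so
that $\lambda_0'(1)=\lambda_0(1)$.

We show, for $n=N,N-1,\dots,0$ in turn, that there are numbers
$b_j,b_j'\ge0$, depending on $n$, with $b_j+b_j'=2u_j/U$ and
\begin{equation}\label{claim}
  \lambda'_n(f)\ge\sum_{j=0}^{N-n}b_j\,\lambda_n(f_j),\qquad
  \lambda_n(f)\ge\sum_{j=0}^{N-n}b'_j\,\lambda'_n(f_j)
  \qquad\text{for all }f\ge0 .
\end{equation}

First we obtain \eqref{claim} without the terms $j=0$. For $n=N$ this is
trivial. For $n<N$, apply the previous case to $L_nf$ and use
\eqref{step}. The new $b_j,b_j'$ are $e^{-r_j}$ times the old
$b_{j-1},b'_{j-1}$, so their sum is $2u_j/U$.

Now we add the terms $j=0$. Let $R=\lambda_n'(1)/\lambda_n(1)$. Taking
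$f=1$ shows that
\[
  R-\sum_{j\ge1}b_j\qquad\text{and}\qquad R^{-1}-\sum_{j\ge1}b'_j
\]
are nonnegative. Since $R+R^{-1}\ge2$, their sum is at least
$2-2(U-1)/U=2/U$. Choose $b_0,b_0'\ge0$, bounded by these two numbers
respectively, with $b_0+b_0'=2/U$. Then \eqref{claim} holds for constant
$f$. It also holds when $\min f=0$, because the new terms vanish. Adding
the inequalities for $\min f$ and for $f-\min f$ gives it for every
$f\ge0$, and the induction is complete.

For $n=0$ we have $R=1$, so $\sum_jb_j'\le1$ and
\[
  \sum_{j=k}^Nb_j\ge\frac{2(U-U_k)}{U}-1=1-\frac{2U_k}{U}.
\]
If $f=1_C$, then $f_j=f$ for $j\ge k$. Dividing \eqref{claim} by
$\lambda_0(1)$ therefore gives
$\nu_N^{\xi'}(C)\ge(1-2U_k/U)\,\nu_N^\xi(C)$. The same holds with $\xi$
and $\xi'$ exchanged.
\end{proof}

\subsection{One-block factors}

A \emph{symbolic map} $\pi:X\to Y=\prod_{n\ge0}\tilde A_n$ is given by
surjections $\pi_n:A_n\to\tilde A_n$ acting coordinatewise. It is
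\emph{homogeneous} if neither the alphabets nor $\pi_n$ depend on $n$. We
write $y=\pi(x)$ and $\tilde\mu=\mu\circ\pi^{-1}$.

\begin{theorem}\label{factor}
Let $\mu$ be a Gibbs measure for potentials $(\phi_n)$ that satisfy
Berbee's condition, and let $\pi$ be a symbolic map.
\begin{enumerate}[(i)]
\item The conditional law $\mu(\,\cdot\mid y)$ has a version that is
weakly continuous in $y\in Y$.
\item If $(\phi_n)$ is normalised, then $\tilde\mu$ is a Gibbs measure
for the continuous normalised potentials $\log\tilde p_n$, where
\begin{equation}\label{pn}
  \tilde p_n(y_{(n)})=\int\sum_{a\in\pi_n^{-1}(y_n)}
  e^{\phi_n(ax_{(n+1)})}\,d\mu(x_{(n+1)}\mid y_{(n+1)}).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\mu_N^y$ be $\mu$ conditioned on the event
$\{x:\pi(x)\sim_Ny\}$, which has positive measure. For $M\ge N$, the
measure $\mu_M^y$ is obtained from $\mu_N^y$ by conditioning on an event
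that depends only on $x_{(N)}$. By the Gibbs property, the laws of the
first $N$ symbols under $\mu_M^y$ and under $\mu_N^y$ are therefore both
mixtures over $\xi$ of the measures $\nu_N^\xi$, formed with the
alphabets $\pi_n^{-1}(y_n)$ in place of $A_n$ for $n<N$. Shrinking
alphabets does not increase variations, so the Lemma gives
\[
  |\mu_M^y(C)-\mu_N^y(C)|\le 2U_k/U_{N+1}
\]
for every cylinder $C$ of length $k\le N$. By Berbee's condition, the
locally constant functions $y\mapsto\mu_N^y(C)$ converge uniformly. Hence
$\mu_N^y$ converges weakly to a probability measure that depends
continuously on $y$. By martingale convergence, this limit is a version
of $\mu(\,\cdot\mid y)$.

(ii) By \eqref{norm}, the law of $x_{(n+1)}$ is a Gibbs measure for
$(\phi_i)_{i>n}$. So (i) provides a continuous version of the conditional
law in \eqref{pn}. With this version $\tilde p_n$ is continuous and
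positive, and it sums to one over $y_n$. Conditioning first on
$x_{(n+1)}$ shows that $\tilde\mu(y_n\mid y_{(n+1)})=\tilde p_n(y_{(n)})$,
which is \eqref{norm} for $\tilde\mu$.
\end{proof}

\begin{corollary}
If $g>0$ and $r_n=\var_n\log g$ satisfies \eqref{berbee}, then the image
of a $g$-measure under any homogeneous symbolic map is a $g$-measure.
\end{corollary}

\begin{proof}
The image is shift-invariant, and $\tilde p_0$ is a $g$-function for it.
\end{proof}

\subsection{A counterexample whenever Berbee's condition fails}

\begin{theorem}\label{counter}
Let $r_1\ge r_2\ge\cdots$ tend to zero and violate \eqref{berbee}. There
is a positive $g$-function on four symbols, with $\var_n\log g\le r_n$
for all $n\ge2$ and with a unique $g$-measure $\mu$, such that a
$1$-block factor of $\mu$ is not a $g$-measure.
\end{theorem}

Taking $r_n=c/n$ with $c>1$ gives $\var_ng=O(1/n)$, which is the
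statement of \cite[Theorem 4]{jop}.

\begin{proof}
Increase $r_1$ until $s:=\sum_{j\ge1}u_j\le1/4$, and put $r_\infty=0$.
The alphabet consists of two \emph{signs} $\sigma\in\{+,-\}$ and two
\emph{markers} $\hat\sigma\in\{\oplus,\ominus\}$. Let $\ell(\sigma x)$ be
the length of the initial run of $\sigma$'s in $\sigma x$, except that
$\ell(\sigma x)=\infty$ if this run is followed by $\hat\sigma$. Define
\[
  g(\sigma x)=\tfrac14e^{-r_{\ell(\sigma x)}},\qquad
  g(\hat\sigma x)=\tfrac12-g(\sigma x).
\]
These four values are positive and sum to one. If
$\sigma x\sim_n\sigma x'$, then the two values of $\ell$ are equal or are
both at least $n$, so the two values of $\log g$ differ by at most $r_n$.
The same follows for $\hat\sigma x\sim_n\hat\sigma x'$, because
\[
  \bigl|\log(\tfrac12-q)-\log(\tfrac12-q')\bigr|
  \le4|q-q'|\le|\log q-\log q'|
  \qquad(0<q,q'\le\tfrac14).
\]
Thus $g$ is a $g$-function with the required variations. Note that
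$g(ax)$ depends on $x$ only up to and including the first marker of $x$.

\emph{Uniqueness.} The $g$-measures are the probability measures fixed by
the dual of $Lf(x)=\sum_ag(ax)f(ax)$. If $f$ depends on the first $k$
symbols and $n\ge k$, then $L^nf$ is constant on $[\oplus]$, by the last
remark. Since $g(\oplus x)\ge1/4$, the oscillation of $L^{n+1}f$ is at
most $3/4$ of that of $L^nf$. So $L^nf$ converges uniformly to a constant
$\mu(f)$, and this defines the only $g$-measure.

\emph{The factor.} Let $\pi$ send both signs to $0$ and keep the markers.
Fix $\sigma$ and $N\ge1$. For $w\in\{+,-\}^N$, multiplying the values of
$g$ along $w\hat\sigma$ gives
\[
  \mu[w\hat\sigma]=4^{-N}u_{\ell_1}\cdots u_{\ell_m}\,\mu[\hat\sigma],
\]
where $\ell_1,\dots,\ell_m$ are the lengths of the maximal runs of $w$,
omitting the last run if it consists of $\sigma$'s. This list determines
$w$, and it is empty for $w=\sigma^N$. The sum of the products
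$u_{\ell_1}\cdots u_{\ell_m}$ over all lists is $\sum_{m\ge0}s^m=1/(1-s)$.
With $E_\sigma=\pi^{-1}[0^N\hat\sigma]$, it follows that
\[
  \mu\bigl([\sigma^N\hat\sigma]\bigm|E_\sigma\bigr)\ge1-s\ge\tfrac34 .
\]
The function $x\mapsto g(+x)$ takes values in $(0,\frac14]$. It equals
$\frac14$ on $[+^N\oplus]$, and it equals $u_1/4\le\frac1{16}$ on
$[-^N\ominus]$. Its mean is thus at least $\frac3{16}$ on $E_+$, and at
most $\frac1{16}+\frac14\cdot\frac14=\frac2{16}$ on $E_-$. Since
$g(\oplus x)=\frac12-g(+x)$, we get
\[
  \frac{\tilde\mu[\oplus\,0^N\oplus]}{\tilde\mu[0^N\oplus]}\le\frac5{16},
  \qquad
  \frac{\tilde\mu[\oplus\,0^N\ominus]}{\tilde\mu[0^N\ominus]}\ge\frac6{16}
  \qquad\text{for every }N\ge1.
\]
If $\tilde\mu$ had a $g$-function $\tilde g$, these ratios would be means
of $\tilde g(\oplus\,\cdot)$ over cylinders shrinking to $0^\infty$. By
continuity both would tend to $\tilde g(\oplus\,0^\infty)$, which is
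impossible.
\end{proof}

\section{The Ising model on the half-line}\label{onesided}

\subsection{Two facts about ferromagnets}\label{ferro}

Consider the zero-field Ising model on a countable set $S$, with
symmetric couplings $J_{ij}\ge0$ such that
$\sup_i\sum_jJ_{ij}<\infty$. The limits $\nu_\pm$ exist and do not depend
on the exhausting sequence of finite sets. Put
$m_i(J)=\nu_+(\sigma_i)\ge0$. We use the following standard consequences
of the Griffiths and FKG inequalities; see \cite{ks} and
\cite[Chapter IV]{liggett}.
\begin{enumerate}[(a)]
\item If $J_{ij}\le J'_{ij}$ for all $i,j$, then $m_i(J)\le m_i(J')$ for
all $i$.
\item The measures $\nu_\pm$ are extremal Gibbs measures with
$\nu_-\preceq\nu_+$. The Gibbs measure is unique if and only if
$\nu_-=\nu_+$, and this holds if and only if $m_i(J)=0$ for all $i$.
\end{enumerate}
Distinct extremal Gibbs measures are mutually singular. So if some
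$m_i(J)>0$, then the two configurations in a monotone coupling of $\nu_-$
and $\nu_+$ differ almost surely, that is, $\nu_-\prec\nu_+$.

\subsection{Proof of Theorem~\ref{ising}}

Let $m_i^S(\beta)$ denote $m_i(J)$ for $J_{ij}=\beta|i-j|^{-\alpha}$ on
$S$. By (a) and (b), the number
\[
  \inf\{\beta:\ m_i^S(\beta)>0\text{ for some }i\in S\}
\]
separates uniqueness from strict dominance. It is $\beta_c$ for $S=\ZZ$,
and we call it $\beta_c^+$ for $S=\ZZ_+$. Deleting the couplings between
$\ZZ_+$ and its complement gives $\beta_c\le\beta_c^+$ by (a), as noted
in \cite{mak}.

For the upper bound, list the integers as $0,-1,1,-2,2,\dots$. The
position of $i$ in this list is
\[
  h(i)=\bigl|2i+\tfrac12\bigr|-\tfrac12 ,
\]
so $h:\ZZ\to\ZZ_+$ is a bijection with $|h(i)-h(j)|\le2|i-j|$. After
relabelling by $h$, the one-sided model at inverse temperature
$2^\alpha\beta$ is a ferromagnet on $\ZZ$ with couplings
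\[
  \frac{2^\alpha\beta}{|h(i)-h(j)|^\alpha}\ \ge\ \frac{\beta}{|i-j|^\alpha}.
\]
By (a), $m^{\ZZ_+}_{h(i)}(2^\alpha\beta)\ge m^{\ZZ}_i(\beta)$ for all $i$
and $\beta$. Hence $\beta_c^+\le2^\alpha\beta_c$. \qed

\end{document}
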